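# A short proof that pinched Veronese algebras are Koszul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vu's theorem determines when the algebra generated by all but one of the monomials of degree $d$ is Koszul. We give a short proof of the full theorem over any field. In the main case, the algebra is the weight-zero part of the Rees algebra of a monomial complete intersection. The two natural Koszul complexes on this Rees algebra split into cones and skeleta of simplices, and a single induction then proves linearity.

## 1. Introduction

Let $K$ be a field, let $n,d\ge2$, and let $S=K[t_1,\dots,t_n]$. Fix $a\in\mathbb N^n$ with $|a|=a_1+\dots+a_n=d$. The *pinched Veronese algebra* $P\subset S$ is generated by the monomials of total degree $d$ other than $t^a$. We give these generators degree one. The algebra $P$ is *Koszul* if, for every $p$, the space $\operatorname{Tor}^P_p(K,K)$ vanishes in degrees greater than $p$.

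Call $a$ *exceptional* if $d\ge3$ and $a$ is a permutation of $(d-2,2,0,\dots,0)$.

**Theorem (Vu [11]).** *The algebra $P$ is Koszul if and only if $a$ is not exceptional.*

**Previous work.** The case $t^a=t_1^d$ follows from Sturmfels's results on algebras of Veronese type [8, Chapter 14]. The case $a=(1,\dots,1)$ with $n\ge4$ follows from work of Conca, Herzog, Trung and Valla on diagonals of Rees algebras [5]. Tancer [9] reproved that case by shellability.

The classical case $a=(1,1,1)$ was settled with computer assistance by Caviglia [2], and without it by Caviglia and Conca [3]. This algebra has no quadratic Gröbner basis in its toric coordinates [4], and Berghofer [1] recently showed that it has no Koszul filtration.

The only treatment of all $a$ that I know is Vu's [11]. It uses the Laudal–Sletsjøe and Bruns–Herzog descriptions of Betti numbers, several long case analyses of lexicographically minimal chains, and a Mayer–Vietoris comparison with the Veronese ring. It concludes by the Avramov–Peeva theorem that finite regularity of $K$ implies Koszulness. See also the remark at the end of this paper.

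**What is new.** The contribution is the proof.

* Sections 2–4 treat all non-exceptional $a$ with $\max a_j\le d-2$, including the classical case. One degree count, formula (1), replaces the analysis of chains, and it also shows where the exception comes from. Linearity is proved directly from the long exact sequence of Tor. No earlier Koszulness theorem is used, not even for the Veronese ring.
* Section 5 treats $\max a_j\ge d-1$ by a brief argument with sorted words. It needs no separate proof that the relations are quadratic.

Beyond basic homological algebra, we use two standard facts, both only in Section 5: an algebra defined by a quadratic Gröbner basis is Koszul, and a Koszul algebra is defined by quadrics (see [4]).

**Sources of ideas.** The use of a Rees algebra and its shifted diagonals comes from [5] and [3]. In Section 3 we kill two cycles by Tate's method [10]. The choice of these cycles was suggested by the use of two of the three Rees equations in [3]. The simultaneous induction in Section 4 is modelled on the one for Koszul filtrations [6].

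## 2. Two Koszul complexes

In Sections 2–4 we assume that **$a_j\le d-2$ for all $j$**. In particular $d\ge3$. Put
$$g_j=t_j^{a_j+1},\qquad J=(g_1,\dots,g_n),\qquad X_j=g_j\tau,$$
where $\tau$ is a new variable, and form the Rees algebra
$$A=S[X_1,\dots,X_n]=\bigoplus_{k\ge0}J^k\tau^k\subset S[\tau].$$
Give the monomial $t^\lambda\tau^k$ *degree* $k$ and *weight* $|\lambda|-kd$. Thus $t_j$ has degree $0$ and weight $1$, while $X_j$ has degree $1$ and weight $-c_j$, where
$$c_j=d-1-a_j\ge1 .$$

Let $A_w$ be the part of $A$ of weight $w$, and put $R=A_0$. Graded by degree, $R$ is an algebra with $K$ in degree zero, and each $A_w$ is a graded $R$-module.

The only monomial of total degree $d$ outside $J$ is $t^a$. So the degree-one part of $R$ generates a copy of $P$. It therefore suffices to prove, for non-exceptional $a$, that $\operatorname{Tor}^R_p(K,K)$ vanishes in degrees greater than $p$. Indeed, the case $p=1$ then says that $R$ is generated in degree one, so $R\cong P$.

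Let $\mathcal K(t)$ and $\mathcal K(X)$ be the Koszul complexes over $A$ on $t_1,\dots,t_n$ and on $X_1,\dots,X_n$. Write $H_i(t)$ and $H_i(X)$ for their homology. Each exterior generator receives the degree and weight of its image. The weight-$w$ parts $\mathcal K(t)_w$ and $\mathcal K(X)_w$ are then complexes of graded $R$-modules.

Let $e_j$ be the exterior generators of $\mathcal K(t)$, so that $\partial e_j=t_j$. Put $f_j=t_j^{a_j}e_j$, so that $\partial f_j=g_j$. For a set $I$ of indices, $t_I,g_I,X_I,f_I$ denote the products over $I$, taken in increasing order. For nonempty $F\subseteq\{1,\dots,n\}$, define the cycle
$$\omega_F=\tau\,\partial f_F=\sum_{j\in F}\pm X_jf_{F\setminus j}\ \in\ \mathcal K_{|F|-1}(t).$$

**Lemma 1.**

(a) *$H_i(X)$ is concentrated in degree $i$.*

(b) *$H_i(t)$ is spanned over $K$ by the classes of the cycles $X^\nu\omega_F$ with $\nu\in\mathbb N^n$ and $|F|=i+1$, together with the class of $1$ if $i=0$.*

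*Proof.* Let $L(U,r)$ be the complex whose basis consists of the subsets $I\subseteq U$ with $|I|\le r$. The subset $I$ lies in homological degree $|I|$, and the differential is the simplicial boundary. For $U\ne\emptyset$ this is a truncation of the exact augmented chain complex of a simplex. Its homology therefore lies in homological degree $r$ and is spanned by the boundaries of the $(r+1)$-subsets of $U$.

Both Koszul complexes are multigraded, with one summand for each monomial $t^\lambda\tau^k$ of $A$. Fix such a monomial, and put
$$\mu_j=\lfloor\lambda_j/(a_j+1)\rfloor,\qquad U=\{j:\mu_j>0\}.$$
The condition $t^\lambda\in J^k$ says exactly that $|\mu|\ge k$. In particular, $U=\emptyset$ forces $k=0$.

(a) The summand of $\mathcal K(X)$ has one basis element for each $I$ with $t^\lambda\tau^k/X_I\in A$. This condition means that $I\subseteq U$ and $|I|\le k$. So the summand is $L(U,k)$, whose homology lies in homological degree $k$.

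(b) The summand of $\mathcal K(t)$ has one basis element for each $I$ with $t^\lambda/t_I\in J^k$. Suppose that some $\lambda_j$ is not divisible by $a_j+1$. Then adding $j$ to $I$, or removing it, does not affect this condition. The summand is thus the augmented chain complex of a cone, and is exact.

Otherwise $t^\lambda=g^\mu$. The summand is then $L(U,|\mu|-k)$, with $I$ corresponding to $\tau^k(g^\mu/g_I)f_I$. If $U=\emptyset$, we get the class of $1$. If not, the homology is spanned by the elements
$$\tau^k(g^\mu/g_F)\,\partial f_F,\qquad F\subseteq U,\quad |F|=|\mu|-k+1.$$
Here $g^\mu/g_F=g^\nu$ with $|\nu|=k-1$, so this element is $X^\nu\omega_F$. ∎

**Corollary 2.** *The part of $H_i(t)$ of degree $k$ and weight $w$ vanishes if $k+w>i+2$. If $k+w=i+2$, it is spanned by classes $X^\nu\omega_F$ such that*
$$|F|=i+1,\qquad F\supseteq\operatorname{supp}a,\qquad |\nu|=k-1,\qquad a_j=d-2\ \text{ whenever }\nu_j>0 .$$

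*Proof.* The cycle $\omega_F$ has degree $1$ and weight $\sum_{j\in F}(a_j+1)-d$. Hence $X^\nu\omega_F$, with $|F|=i+1$, satisfies
$$k+w=i+2-\sum_{j\notin F}a_j-\sum_j\nu_j\,(d-2-a_j).\tag{1}$$
Every term of both sums is nonnegative. ∎

## 3. A complex for each positive weight

As usual, $M(-m)$ denotes the graded module $M$ with its degrees raised by $m$.

**Proposition 3.** *Suppose that $a$ is not exceptional, and let $w\ge1$. There is a complex $\cdots\to C_1\to C_0\to0$ of graded $R$-modules, with $C_0=A_w$ and $H_0(C)=0$, such that for every $h\ge1$:*

(i) *$C_h$ is a finite direct sum of modules $A_{w-i-m}(-m)$ with $i,m\ge0$ and $i+2m=h$;*

(ii) *$H_h(C)$ vanishes in degrees greater than $h$.*

*Proof.* First try $C=\mathcal K(t)_w$. It satisfies (i) with $m=0$. Also $H_0(C)=0$, because $H_0(t)$ is spanned by monomials in the $X_j$, which have weight at most $0$.

Suppose that (ii) fails, say in degree $k>h\ge1$. Corollary 2 forces $w=1$ and $|\nu|=h\ge1$, so some $a_j$ equals $d-2$. Since $a$ is not exceptional, after permuting the variables we are left with the single case
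$$w=1,\qquad a=(d-2,1,1,0,\dots,0).$$

In this case the cycles $\omega_{12}$ and $\omega_{13}$ have degree $1$ and weight $1$, and we kill them. For $r,s\ge0$, take a symbol $T_{r,s}$ of homological degree $2(r+s)$, degree $r+s$ and weight $r+s$. Put $T_{r,s}=0$ if an index is negative. Define
$$\mathcal T=\bigoplus_{r,s\ge0}\mathcal K(t)\,T_{r,s},\qquad
D(\alpha T_{r,s})=(\partial\alpha)T_{r,s}+\omega_{12}\alpha\,T_{r-1,s}+\omega_{13}\alpha\,T_{r,s-1}.$$
The map $D$ is $A$-linear and preserves degree and weight. Moreover $D^2=0$, because $\omega_{12}$ and $\omega_{13}$ are cycles of exterior degree one.

Now let $C$ be the weight-one part of $\mathcal T$. The map $C_1\to C_0$ is unchanged, and (i) holds with $m=r+s$. To prove (ii) we need the following.

**Claim.** *If $F\supseteq\{1,2,3\}$ and $X^\nu$ is a monomial in $X_1,X_2,X_3$ with $|\nu|>r+s$, then $X^\nu\omega_FT_{r,s}$ is a boundary in $\mathcal T$.*

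For $j=2,3$ we have $\omega_{1j}\omega_G=\tau^2\partial(f_1f_j\,\partial f_G)$. Since $f_1^2=f_j^2=0$, this gives
$$\omega_{1j}\,\omega_G=\begin{cases}0&\text{if }\{1,j\}\subseteq G,\\ \pm X_l\,\omega_{G\cup\{1,j\}}&\text{if }\{1,j\}\cap G=\{l\}.\end{cases}$$
So $\omega_FT_{r,s}$ is a cycle. Let $\eta_{r,s}$ be its class. The same formula gives
$$\begin{aligned}D(\omega_{F\setminus2}\,T_{r+1,s})&=\pm X_1\omega_FT_{r,s},\\ D(\omega_{F\setminus1}\,T_{r,s})&=\pm X_2\omega_FT_{r-1,s}\pm X_3\omega_FT_{r,s-1}.\end{aligned}$$
Thus $X_1\eta_{r,s}=0$ and $X_2\eta_{r-1,s}=\pm X_3\eta_{r,s-1}$ for all $r,s\ge0$. Iterating the second relation until an index becomes negative gives
$$X_2^{s+1}\eta_{r,s}=0=X_3^{r+1}\eta_{r,s}.$$
Since $|\nu|>r+s$, the monomial $X^\nu$ is divisible by $X_1$, $X_2^{s+1}$ or $X_3^{r+1}$. This proves the claim.

Now let $\gamma=\sum\alpha_{r,s}T_{r,s}\in C_h$ be a nonzero cycle of degree $k>h$. Let $m$ be the largest value of $r+s$ that occurs in it, and put $i=h-2m$. For $r+s=m$, the coefficient $\alpha_{r,s}$ is a cycle in $\mathcal K_i(t)$ of degree $k-m$ and weight $1-m$. These two numbers add up to at least $i+2$.

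By Corollary 2, $\alpha_{r,s}$ is a boundary $\partial\beta_{r,s}$ plus a linear combination of cycles $X^\nu\omega_F$. In each of these cycles $F\supseteq\{1,2,3\}$, so $i\ge2$. Also $X^\nu$ involves only $X_1,X_2,X_3$, and
$$|\nu|=k-m-1\ge i+m>m.$$
By the claim, the corresponding terms $X^\nu\omega_FT_{r,s}$ are boundaries. Subtract them, and the boundaries $D(\beta_{r,s}T_{r,s})$, from $\gamma$. What remains is zero or a cycle with smaller $m$. By induction on $m$, the cycle $\gamma$ is a boundary. ∎

## 4. The induction

For a graded $R$-module $M$, put
$$\delta_p(M)=\sup\{k:\operatorname{Tor}^R_p(M,K)_k\ne0\}.$$
This is $-\infty$ when the Tor vanishes, in particular for $p<0$.

Let $\cdots\to C_1\to C_0\to0$ be a complex of graded $R$-modules, with cycles $Z_h$, boundaries $B_h$ and homology $H_h$. The exact sequences $0\to Z_h\to C_h\to B_{h-1}\to0$ and $0\to B_h\to Z_h\to H_h\to0$ give
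$$\delta_q(B_{h-1})\le\max\{\delta_q(C_h),\ \delta_{q-1}(H_h),\ \delta_{q-1}(B_h)\}.$$
Iterating, we obtain the standard estimate (compare [7, Section 2])
$$\delta_p(B_0)\le\max_{h\ge1}\ \max\{\delta_{p-h+1}(C_h),\ \delta_{p-h}(H_h)\}.\tag{2}$$

**Proposition 4.** *If $a$ is not exceptional, then for all integers $p$ and $w$,*
$$\delta_p(K)\le p\qquad\text{and}\qquad\delta_p(A_w)\le p+\max(0,-w).$$

*Proof.* Both statements are trivial for $p<0$. Let $p\ge0$, and assume both for all smaller indices.

We apply (2) to the complexes $\mathcal K(X)_w$ and to those of Proposition 3. In each of them $H_h$ lives in degrees $0,\dots,h$, by Lemma 1(a) or Proposition 3(ii). So $H_h$ has a finite filtration with quotients $K(-k)$, where $k\le h$, and therefore $\delta_q(H_h)\le q+h$ for $q<p$. Hence **the homology terms in (2) are always at most $p$**, and we need only bound the terms coming from $C_h$.

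Note that the $h$-th term of $\mathcal K(X)_w$ is
$$\bigoplus_{|I|=h}A_{w+c(I)}(-h),\qquad\text{where } c(I)=\sum_{j\in I}c_j\ge h.$$

*Step 1: the module $K$.* The case $p=0$ is clear. For $p\ge1$, take $C=\mathcal K(X)_0$. By Lemma 1(a), $B_0$ is the ideal $R_+$ spanned by the elements of positive degree. For $h\ge1$, the induction hypothesis gives $\delta_{p-h}(C_h)\le(p-h)+h=p$. So (2), with $p-1$ in place of $p$, yields
$$\delta_p(K)=\delta_{p-1}(R_+)\le p.$$

*Step 2: $w\ge0$, by ascending induction on $w$.* The module $A_0=R$ is free. For $w\ge1$, take $C$ from Proposition 3, so that $B_0=A_w$. For $h=i+2m\ge1$ we have
$$\delta_{p-h+1}\big(A_{w-i-m}(-m)\big)\le(p-h+1)+m+(i+m-1)=p.$$
For $h=1$ this uses the bound for $A_{w-1}$, and for $h\ge2$ it uses the induction on $p$. By (2), $\delta_p(A_w)\le p$.

*Step 3: $w<0$, by descending induction on $w$.* Take $C=\mathcal K(X)_w$. Since $A_w$ is zero in degree $0$, Lemma 1(a) gives $B_0=A_w$. For $h=|I|\ge1$ we have $w+c(I)>w$, so the bounds already proved give
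$$\delta_{p-h+1}\big(A_{w+c(I)}(-h)\big)\le(p-h+1)+h+(-w-1)=p-w.$$
By (2), $\delta_p(A_w)\le p-w$. ∎

As explained in Section 2, this proves that $P$ is Koszul whenever $a$ is not exceptional and $\max a_j\le d-2$.

## 5. The remaining cases

Present $P$ as a quotient of a polynomial ring with one variable for each generator.

### Exceptional $a$

This is Vu's observation [11]. Let $t^a=t_1^{d-2}t_2^2$ with $d\ge3$. For $j=0,1,3$, let $y_j$ be the variable mapping to $t_1^{d-j}t_2^j$. The monomial $t_1^{2d-2}t_2^2$ is a product of two generators in only one way, so $y_1^2$ occurs in no quadratic relation. Hence the relation $y_1^3-y_0^2y_3$ is not generated by quadratic relations, and $P$ is not Koszul.

### Non-exceptional $a$ with $\max a_j\ge d-1$

After permuting the variables, either $t^a=t_1^d$, or $t^a=t_1^{d-1}t_n$ and $d\ne3$.

Write each monomial as a weakly increasing word in the letters $t_1<\dots<t_n$, and order the generators of $P$ lexicographically. A *factorization* of a monomial is a list of generators $u_1\le\dots\le u_k$ with that product. Compare such lists first by length and then lexicographically. This is a term order on the presenting polynomial ring, namely a graded reverse lexicographic order.

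Call a pair $(u,v)$ *minimal* if it is the least factorization of $uv$. Call a factorization *reduced* if all its consecutive pairs are minimal. It suffices to show that **each monomial has at most one reduced factorization**. Indeed, the least factorization is reduced, so every other factorization then contains a non-minimal pair. The initial ideal of the relations is thus generated in degree two, and $P$ is Koszul.

**The case $t^a=t_1^d$.** In a minimal pair $(u,v)$, exchanging a letter of $u$ for a smaller letter of $v$ cannot produce two generators. This has two consequences.

1. If $t_1$ divides $v$, then $t_1^{d-1}$ divides $u$.
2. Every letter of $v$ other than $t_1$ is at least as large as every letter of $u$.

By the first, a reduced factorization distributes the copies of $t_1$ from the left, $d-1$ to each factor until they run out. Each factor also contains a letter other than $t_1$. So, by the second, the other letters fill the remaining places in increasing order. This determines the factorization.

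**The case $t^a=t_1^{d-1}t_n$ with $d\ne3$.** Put $x=t_1^d$ and $z=t_n^d$. The *blocks* of a monomial of total degree $kd$ are the $k$ consecutive pieces of length $d$ of its word. Call a pair $(u,v)$ *sorted* if the last letter of $u$ is at most the first letter of $v$.

The two blocks of a monomial of total degree $2d$ form a sorted pair. This pair is its least factorization unless one of the blocks is $t^a$. Since $t^a$ begins with $t_1$ and ends with $t_n$, that happens only for $xt^a$ and $t^az$.

The monomial $xt^a$ has no factorization. If $d=2$, neither does $t^az$. If $d\ge4$, the least factorization of $t^az$ is $(b,b')$, where
$$b=t_1^{d-2}t_n^2\ <\ b'=t_1t_n^{d-1}.$$
So every minimal pair is sorted or, when $d\ge4$, equals $(b,b')$. Reduced factorizations are therefore of two kinds.

* All consecutive pairs are sorted. Then the factors are the blocks of the product.
* The pair $(b,b')$ occurs. Since $b\ne b'$ and $b$ begins with $t_1$, only $x$ can precede $b$ or $x$. Likewise only $z$ can follow $b'$ or $z$. So the factorization is $x^i\,b\,b'\,z^j$ for some $i,j\ge0$.

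In the second kind the product is $x^it^az^{j+1}$, which determines $i$ and $j$. This product has $t^a$ as a block, so it has no factorization of the first kind. Reduced factorizations are therefore unique, and the proof of the Theorem is complete. ∎

**Remark.** There is a further reason to want an independent proof. The last lemma of [11] (Lemma 3.8 of the arXiv version) asserts that certain simplicial complexes on $N$ vertices have no homology in dimensions at most $N-5$, and it does not hold as stated. Take $N=9$, and let the facets be the complements of
$$\{1,2\},\ \{3\},\ \{4,5\},\ \{6\},\ \{7,8\},\ \{9\}.$$
This complex satisfies the hypotheses of that lemma. But the nerve of its facets is the boundary of a $5$-simplex, so it has nonzero homology in dimension $4=N-5$. The proof above uses no result of [11] and confirms its main theorem as stated.
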